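\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\rup}[1]{\lceil #1\rceil}
\newcommand{\rdown}[1]{\lfloor #1\rfloor}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem*{vanishing}{Vanishing theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[A short proof of effective base point freeness]
{A short proof of effective base point freeness on a normal surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kawachi's freeness criterion for adjoint linear
systems on normal surfaces with a boundary. It uses no classification of
singularities and no determinants.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

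Let $y$ be a point of a normal projective surface $Y$ over $\mathbb C$, and
let $B$ be an effective $\Q$-divisor on $Y$ with $\rdown{B}=0$.
Kawachi \cite{K1} gave numerical conditions on $M-(K_Y+B)$ under which a
Cartier divisor $M$ is free at $y$. We reprove his theorem, replacing the
case by case study of the singularity by one inequality which comes from the
adjunction formula.

The statement needs some notation. Pull-backs and intersection numbers on $Y$
are those of Mumford. Let $f\colon X\to Y$ be the minimal resolution of $Y$,
composed with the blowing-up at $y$ if $y$ is a smooth point. Let $F$ be the
reduced fibre over $y$, which is a connected curve. The fundamental cycle $Z$
is the least nonzero effective divisor supported on $F$ with $ZE\leq 0$ for all
components $E$ of $F$; it satisfies $Z\geq F$. Put $\Delta=f^*K_Y-K_X$, let
$\Delta_y$ be the part of $\Delta$ supported on $F$, and put
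\[
  W=Z-\Delta_y .
\]
Recall that $f^*B$ and $\Delta-\Delta_y$ are effective. If $y$ is singular
then $\Delta_y$ is effective, and if $y$ is smooth then $\Delta_y=-F$.

\begin{definition}
The point $y$ is \emph{quasi-log-terminal} if every component of $F$ has
coefficient less than $1$ in $\Delta+f^*B$. Then $W$ has positive coefficients
along $F$, and we put
\[
  \delta_y=-W^2,\qquad \mu=\max\{t\mid tW\leq f^*B\}.
\]
Here $\mu<1$, since otherwise $\Delta+f^*B\geq Z$. If $y$ is not
quasi-log-terminal we put $\delta_y=0$; the value of $\mu$ is then immaterial,
and we take it to be $0$.
\end{definition}

\begin{definition}
We call $F=E_1+\dots+E_n$ a \emph{chain} if the $E_i$ are smooth rational
curves, $E_iE_{i+1}=1$ for $1\leq i<n$, and $E_iE_j=0$ for $|i-j|>1$.
A singular point $y$ is \emph{of type $A_n$} if $F$ is a chain.
\end{definition}

\begin{theorem}[Kawachi \cite{K1}]
Let $M$ be a Cartier divisor on $Y$, and let $D\equiv M-(K_Y+B)$ be a nef
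$\Q$-divisor with $D^2>(1-\mu)^2\delta_y$. Then $|M|$ is free at $y$ in each
of the following cases.
\begin{enumerate}
\item[(i)] Every curve $C$ on $Y$ through $y$ satisfies
  $DC\geq(1-\mu)\delta_y/2$.
\item[(ii)] The point $y$ is singular and not of type $A_n$.
\end{enumerate}
\end{theorem}

The choice $B=\rup{D}-D$ gives the following form.

\begin{corollary}
Let $D$ be a nef $\Q$-divisor with $K_Y+\rup{D}$ Cartier, and define $\mu$ and
$\delta_y$ by $B=\rup{D}-D$. If $D^2>(1-\mu)^2\delta_y$ and \textup{(i)} or
\textup{(ii)} holds, then $y$ is not a base point of $|K_Y+\rup{D}|$.
\end{corollary}

\begin{remark}
(1) Smooth points and rational double points were treated in \cite{EL}, points
which are not quasi-log-terminal in \cite{ELM}, and the case $B=0$ in
\cite{KM}. The argument of \cite{K1} goes through the classification of
log-terminal singularities. It inverts the intersection matrices of types $A_n$
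and $D_n$ and tabulates fifteen families of type $E_n$. Ma\c sek
\cite[(2.1)]{M} considered that argument incomplete, and proved (i) at singular
points under the stronger condition $DC\geq 1-\mu$. Kawachi \cite{K2} then
proved a refinement of (i), using the classification of log-canonical pairs
with reduced boundary and estimates for the determinants of chains. In type
$D_n$, both \cite{M} and \cite{K2} add to (ii) the hypothesis that $DC>0$ for
all curves through $y$. We do not need it. For other approaches to Reider-type
theorems see \cite{L}, \cite{YZZ} and \cite{E}.

(2) The proof closest to ours is that of \cite{K2}. Like \cite{K1}, \cite{M}
and \cite{K2}, we follow the plan of \cite{EL}: increase the boundary until
some curve has coefficient $1$, and lift a section from that curve. We single
out one curve by the usual perturbation with Kodaira's lemma. Lemma~2 is from
\cite{K1} and Lemma~3 is standard; both are proved below. The chain in Lemma~1
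is also familiar (cf.\ \cite[Theorem 4.15]{KoM}), and convexity and
monotonicity of discrepancies along the dual graph were used by Alexeev
\cite{A} and Veys \cite[\S2]{V}. What we add is to apply this monotonicity to
the increased boundary. A single induction then gives (ii), and also the
inequality $\gamma_1\geq\gamma_n$ which replaces all the determinant estimates
for (i).
\end{remark}

Section 1 contains two facts about the fibre $F$, and section 2 deduces the
Theorem from them.

\section{Facts about the exceptional fibre}

\begin{lemma}
Let $\Gamma\geq\Delta$ be a $\Q$-divisor on $X$ such that
$(K_X+\Gamma)E\leq 0$ for every component $E$ of $F$. Suppose that all
components of $F$ have coefficient less than $1$ in $\Gamma$, and that some
prime divisor $C$ meeting $F$ has coefficient $1$. Then $F$ is a chain
$E_1+\dots+E_n$ with $CE_1=1$, and the coefficients $\gamma_i$ of the $E_i$ in
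$\Gamma$ satisfy
\[
  \gamma_1>\dots>\gamma_n\geq 0 .
\]
\end{lemma}

\begin{proof}
If $y$ is smooth, then $F=E_1$ is a $(-1)$-curve and
$0\geq(K_X+\Gamma)E_1\geq-1-\gamma_1+CE_1$. Thus
$1\leq CE_1\leq 1+\gamma_1<2$, which gives the assertion.

Let $y$ be singular. Then $\Gamma$ is effective; write $\gamma(E)$ for the
coefficient of a prime divisor $E$. For a component $E$ of $F$ we have
$K_XE\geq 0$ and $\gamma(E)<1$, so $\Gamma E\leq-K_XE\leq-\gamma(E)K_XE$.
Subtracting $\gamma(E)E^2$ and using adjunction, we get
\begin{equation}\label{eq:adj}
  \sum_{E'\neq E}\gamma(E')\,E'E\ \leq\ 2\gamma(E)\bigl(1-p_a(E)\bigr)
  \ \leq\ 2\gamma(E).
\end{equation}
The sum is over all prime divisors $E'\neq E$ on $X$, and its terms are
nonnegative.

Put $E_0=C$ and let $E_1$ be a component of $F$ meeting $C$. Suppose that we
have found components $E_1,\dots,E_i$ of $F$, each meeting its predecessor,
such that $1=\gamma_0>\gamma_1>\dots>\gamma_i$, where $\gamma_j=\gamma(E_j)$.
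Take $E=E_i$ in \eqref{eq:adj}. The sum contains the positive term
$\gamma_{i-1}E_{i-1}E_i$ and is less than $2\gamma_{i-1}$. Hence $p_a(E_i)=0$
and $E_{i-1}E_i=1$, and the other terms add up to at most
\[
  2\gamma_i-\gamma_{i-1}<\gamma_i .
\]
On the other hand, a component of $F$ which meets $E_i$ has coefficient at
least $\gamma_i/2$, by \eqref{eq:adj} for that component. So at most one
component of $F$ other than $E_{i-1}$ and $E_i$ meets $E_i$. If there is one,
its coefficient is less than $\gamma_i$; we call it $E_{i+1}$ and continue.

The $E_i$ are distinct because their coefficients decrease, so the process
stops at some $E_n$. Each $E_i$ with $i\geq1$ meets no other component of $F$
except $E_{i\pm1}$. Since $F$ is connected, it is the chain $E_1+\dots+E_n$.
\end{proof}

\begin{lemma}
If $F$ is a chain $E_1+\dots+E_n$ and $W=\sum w_iE_i$, then $Z=F$ and
$-W^2=w_1+w_n$.
\end{lemma}

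\begin{proof}
Either $F$ is a single $(-1)$-curve or all $E_i^2\leq-2$. In both cases
$FE_i\leq0$ for all $i$, so $Z=F$. Therefore
$-WE_i=-(K_X+F)E_i=2-(F-E_i)E_i$. This number is $2$ if $n=1$. If $n\geq2$, it
is $1$ for $i=1,n$ and $0$ for the other $i$. Multiply by $w_i$ and sum.
\end{proof}

\section{Proof of the Theorem}

We use the Kawamata--Viehweg theorem in its form for surfaces, which has no
normal crossing hypothesis (\cite[Theorem 5.1]{S}, \cite[Lemma 1.1]{EL}).

\begin{vanishing}
If $H$ is a nef and big $\Q$-divisor on a smooth complex projective surface
$X$, then $H^1(X,K_X+\rup{H})=0$.
\end{vanishing}

\begin{lemma}
Let $\Gamma$ be a $\Q$-divisor on $X$ such that $f^*M-K_X-\Gamma$ is nef and
big. Suppose that $\rdown{\Gamma}=S+Q$, where $S$ and $Q$ are effective
integral divisors, $S$ meets $F$, and $Q$ is disjoint from $F$. Then $|M|$ is
free at $y$ if either
\begin{enumerate}
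\item[(a)] $S$ is supported on $F$, or
\item[(b)] $S$ is a prime divisor and $(f^*M-K_X-S-Q)S>1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $p\in S\cap F$. It is enough to find a section of $N=\OO_S(f^*M-Q)$ which
is nonzero at $p$. Indeed, $H^1(X,f^*M-S-Q)=0$ by the vanishing theorem, so
this section extends to $X$. As $p\notin Q$, we obtain a section of $f^*M$
which is nonzero at $p$, and it comes from $Y$ because $f_*\OO_X=\OO_Y$.

In case (a), $N$ is trivial, since $\OO_X(f^*M-Q)$ is trivial near $F$.

In case (b), $N=\omega_S\otimes L$ with $\deg L>1$. If $p$ were a base point
of $N$, then $H^1(S,\mathfrak m_pN)\neq0$, and Serre duality would give a
nonzero map $\mathfrak m_pL\to\OO_S$. Both sheaves are torsion free of rank
one, so this map would be injective with cokernel of finite length. This is
impossible, because $\chi(\mathfrak m_pL)=\chi(\OO_S)+\deg L-1>\chi(\OO_S)$.
\end{proof}

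\begin{proof}[Proof of the Theorem]
Put $\Gamma_0=\Delta+f^*B$, so that $f^*M-K_X-\Gamma_0\equiv f^*D$ is nef and
big. Suppose first that $y$ is not quasi-log-terminal. Then $\rdown{\Gamma_0}$
is effective and contains a component of $F$, and it is $f$-exceptional since
$\rdown{B}=0$. So Lemma~3(a) applies, with $S$ the part of $\rdown{\Gamma_0}$
lying over $y$.

Now let $y$ be quasi-log-terminal. The divisor $f^*D-(1-\mu)W$ has
self-intersection $D^2-(1-\mu)^2\delta_y>0$, and its product with the nef
divisor $f^*D$ is $D^2>0$. By Riemann--Roch it is big, so by Kodaira's lemma
\[
  f^*D-(1-\mu)W\equiv A+G
\]
with $\Q$-divisors $A$ ample and $G$ effective. For rational $t\in[0,1]$ put
\[
  \Gamma_t=\Gamma_0+t\bigl((1-\mu)W+G\bigr)\ \geq\ \Delta .
\]
Then
\begin{equation}\label{eq:ample}
  f^*M-K_X-\Gamma_t\equiv(1-t)f^*D+tA,
\end{equation}
which is ample for $t>0$. From $\Gamma_0\geq\Delta_y+\mu W=Z-(1-\mu)W$ we
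also get
\begin{equation}\label{eq:lower}
  \Gamma_t\geq Z-(1-t)(1-\mu)W .
\end{equation}

Every prime divisor meeting $F$ has coefficient less than $1$ in $\Gamma_0$,
whereas $\Gamma_1\geq Z$. Hence there is a least $c\in(0,1]$, a rational
number, such that some prime divisor $C$ meeting $F$ has coefficient $1$ in
$\Gamma_c$. We choose $C\subset F$ if possible. If this is not possible, then
Lemma~1 applies to $\Gamma_c$ and $C$, because \eqref{eq:ample} gives
$(K_X+\Gamma_c)E=-cAE<0$ for all components $E$ of $F$.

In both cases $\Gamma_c$ is effective. Indeed, only the coefficient of $F$ for
smooth $y$ is in question, and it is $1$ if $C=F$ and nonnegative by Lemma~1
otherwise. Let $T$ be the sum of the prime divisors other than $C$ which meet
$F$ and have coefficient $1$ in $\Gamma_c$. Put $\Gamma=\Gamma_c-\varepsilon T$
with $\varepsilon>0$ small and rational. Then $f^*M-K_X-\Gamma$ is still ample,
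and
\[
  \rdown{\Gamma}=C+Q
\]
with $Q$ effective and disjoint from $F$.

\smallskip
Case 1: $C\subset F$. Then $|M|$ is free at $y$ by Lemma~3(a). Under (ii) the
fibre $F$ is not a chain, so by Lemma~1 this is the only case which occurs.

\smallskip
Case 2: $C\not\subset F$. Now (i) holds, and $f(C)$ is a curve through $y$.
We use the notation of Lemmas 1 and 2 for $\Gamma_c$. By \eqref{eq:lower} we
have $1-\gamma_i\leq(1-c)(1-\mu)w_i$ for all $i$. Since $\gamma_1\geq\gamma_n$
and $w_1+w_n=\delta_y$, it follows that
\[
  1-\gamma_1\ \leq\ \frac{(1-\gamma_1)+(1-\gamma_n)}2
  \ \leq\ (1-c)(1-\mu)\frac{\delta_y}2\ \leq\ (1-c)f^*D\cdot C .
\]
The effective divisor $\Gamma_c-C-Q$ contains $\gamma_1E_1$ and does not
contain $C$. Thus \eqref{eq:ample} gives
\begin{align*}
  (f^*M-K_X-C-Q)C
  &=(1-c)f^*D\cdot C+cAC+(\Gamma_c-C-Q)C\\
  &\geq(1-\gamma_1)+cAC+\gamma_1\ >\ 1,
\end{align*}
and $|M|$ is free at $y$ by Lemma~3(b).
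\end{proof}

\begin{remark}
The same proof gives the refinement in \cite{K2}. Let $y$ be
quasi-log-terminal, and let $e_j$ be the coefficients of $\Gamma_0$ along the
components $E_j$ of $F$. In place of $(1-\mu)W$ take any $\Q$-divisor
$V\geq\sum(1-e_j)E_j$ supported on $F$, and assume $D^2>-V^2$. Inequality
\eqref{eq:lower} is replaced by $\Gamma_t\geq F-(1-t)\sum(1-e_j)E_j$. In Case~2
this gives $1-\gamma_1\leq1-\gamma_j\leq(1-c)(1-e_j)$ for every $j$. So $|M|$
is free at $y$ if (ii) holds, or if $DC\geq\min_j(1-e_j)$ for all curves $C$
through $y$. In \cite[Theorem 1]{K2} one has $V\geq Z-\sum e_jE_j$, and the
bound in type $A_n$ is $\min\{1-e_1,1-e_n\}$.
\end{remark}

\end{document}
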